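\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ofs}{\omega_{FS}}

\begin{document}

\centerline{\bf \LARGE Metric flips with Calabi ansatz by a length-area estimate}

\bigskip\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} We give a short proof of the theorem of Song and Yuan that the Calabi symmetric K\"ahler-Ricci flow on $\PP(\mathcal{O}_{\PP^n}\oplus\mathcal{O}_{\PP^n}(-1)^{\oplus(m+1)})$ contracts the zero section, becomes extinct, or collapses to $\PP^n$ in the Gromov-Hausdorff topology. In every case the distance estimates follow from the upper bound for the volume form and the Cauchy-Schwarz inequality. The same argument recovers their description of the flow out of the cone over $\PP^m\times\PP^n$.

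\section{Introduction}

On a compact K\"ahler manifold whose canonical bundle is not nef, the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial \omega}{\partial t}=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
exists only up to a finite time $T$. Song and Tian \cite{ST2} proposed that its singularities realize the steps of the minimal model program in the Gromov-Hausdorff topology. Early evidence came from metrics with the symmetry introduced by Calabi \cite{C}. Song and Weinkove \cite{SW} treated Hirzebruch surfaces, and Song and Yuan \cite{SY} obtained examples of small contractions. The purpose of this paper is to simplify the proof of the latter result.

For $m,n\geq1$, let
$$X=X_{m,n}=\PP(\mathcal{O}_{\PP^n}\oplus\mathcal{O}_{\PP^n}(-1)^{\oplus(m+1)}).$$
Write $P_0$ for the zero section, $D_\infty$ for the divisor at infinity and $D_H$ for the preimage of a hyperplane of $\PP^n$. Contracting $P_0$ gives the projective cone $Y=Y_{m,n}\subset\PP^{(m+1)(n+1)}$ over the Segre variety $\PP^m\times\PP^n$. We put $X^*=X\setminus P_0$, and denote the Fubini-Study metric of $\PP^n$ by $\ofs$. The main result is Theorem 1.1 of \cite{SY}.

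\begin{theorem}\label{main1}
Suppose that $\omega_0\in a_0[D_H]+b_0[D_\infty]$ is a Calabi symmetric K\"ahler metric on $X$, and let $g(t)$, $0\le t<T$, be the maximal solution of (\ref{krf}). The following hold as $t\to T$.
\begin{enumerate}
\item Assume $m<n$ and $b_0/(m+2)>a_0/(n-m)$. Then $T=a_0/(n-m)$, and $g(t)$ tends in $C^\infty_{loc}(X^*)$ to a K\"ahler metric $g_T$. The completion of $(X^*,g_T)$ has finite diameter, is homeomorphic to $Y$, and is the Gromov-Hausdorff limit of $(X,g(t))$.
\item Assume $m<n$ and $b_0/(m+2)=a_0/(n-m)$. Then $T$ is this common value, and the Gromov-Hausdorff limit of $(X,g(t))$ is a point.
\item Assume $m<n$ and $b_0/(m+2)<a_0/(n-m)$. Then $T=b_0/(m+2)$, and the Gromov-Hausdorff limit of $(X,g(t))$ is $(\PP^n,(a_0-\frac{n-m}{m+2}b_0)\ofs)$.
\item Assume $m\geq n$. Then the conclusions of (3) hold.
\end{enumerate}
\end{theorem}

A Calabi symmetric metric is described by a convex function $u(\rho)$ of one variable, and radial lengths are integrals of $\sqrt{u''}$. The proof in \cite{SY} reduces the flow to an equation for $u$ and bounds $u''$ pointwise by three separate maximum principle arguments. Case (2) is deduced there from Perelman's diameter estimate \cite{SeT}.

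Our observation is that no pointwise bound for $u''$ is needed. With $N=m+n+1$, we have
\begin{equation}\label{idea}
\Big(\int_k^{k+1}\sqrt{u''}\,d\rho\Big)^{2N}\leq\big(u'(k+1)-u'(k)\big)^N\leq u'(k+1)^N-u'(k)^N .
\end{equation}
The right side is at most a constant times the volume of the shell $\{k\leq\rho\leq k+1\}$, which is $O(e^{-|k|})$ along the flow. This gives the distance estimates in all four cases. We use neither the evolution equations of $u'$ and $u''$ nor Perelman's estimate. The analytic input consists of two standard bounds, Lemmas \ref{vol} and \ref{schwarz}. Both are also used in \cite{SY}, and we include their short proofs.

Several ingredients come from earlier work. The volume bound is already integrated in \cite[Section 3]{SY} to control $u'$. The first inequality in (\ref{idea}) is the classical length-area inequality; related ways of bounding distances without pointwise control of a K\"ahler metric appear in \cite{L,GGZ}. The proofs of Lemmas \ref{vol} and \ref{schwarz} follow \cite{TZ,Z}, and the passage from small neighborhoods of $P_0$ to Gromov-Hausdorff convergence is the usual one, as in \cite{SW}.

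Much more is now known by other methods. Two-sided pointwise bounds for $u''$ are obtained from the reduced equation in \cite{GS,JST,X}, in the study of Type I singularities. Metric flips without symmetry are constructed in \cite{So}. For general finite time singularities, Gromov-Hausdorff convergence is proved in \cite{LZ,ZZ} in the noncollapsing case. Jian and Song \cite{JS} also cover collapsing and identify the topology of the limit, using a Type I scalar curvature bound and heat kernel estimates. They obtain the sharp order $\sqrt{T-t}$ for the diameters of the fibres. That rate is not part of Theorem \ref{main1}, and our argument misses it by a logarithm.

Since (\ref{idea}) concerns a single metric, it applies equally to the flow starting from the cone, and gives Theorem 1.2 of \cite{SY} as well. Let $\hat\omega$ be the pullback to $X$ of the Fubini-Study form of $\PP^{(m+1)(n+1)}$, and let $(Y,\hat g)$ be the completion of $(X^*,\hat\omega)$.

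\begin{theorem}\label{main2}
Let $m\geq n$ and $T=1/(m+2)$. There is exactly one smooth K\"ahler-Ricci flow $\omega(t)$ on $X^*\times(0,T)$ which tends to $\hat\omega$ in $C^\infty_{loc}(X^*)$ as $t\to0$ and has uniformly bounded potentials relative to the forms $(m-n)t\,\ofs+(1-(m+2)t)\hat\omega$. It has the following properties.
\begin{enumerate}
\item For $m>n$, it extends to a smooth flow on $X\times(0,T)$ in the classes $[\hat\omega]+t[K_X]$, and $(X,g(t))$ has Gromov-Hausdorff limit $(Y,\hat g)$ as $t\to0$.
\item For $m=n$, the completion of $(X^*,g(t))$ is homeomorphic to $Y$. Its Gromov-Hausdorff limit is $(Y,\hat g)$ as $t\to0$, and a point as $t\to T$.
\end{enumerate}
\end{theorem}

Section 2 fixes notation and proves the volume bound, and Section 3 contains the length-area estimate. Theorem \ref{main1} is proved in Sections 4 and 5. Section 6, which is not needed for it, proves Theorem \ref{main2}.

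\section{Background}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$ and $\Ric(\omega)=-dd^c\log\omega^N$, where $N=m+n+1=\dim X$. The form $\frac{\sqrt{-1}}{2\pi}g_{i\bar j}dz^i\wedge d\bar z^j$ corresponds to the metric $g_{i\bar j}dz^id\bar z^j$.

\subsection{The projective bundle and the cone}

Concretely, $X$ is the submanifold
$$\{(\ell,[s:v\otimes\xi])\ |\ v\in\ell\}\subset\PP^n\times\PP\big(\CC\oplus(\CC^{n+1}\otimes\CC^{m+1})\big),$$
with $P_0=\{v\otimes\xi=0\}$ and $D_\infty=\{s=0\}$. The first projection is the bundle map $\pi$, and we also write $\ofs$ for $\pi^*\ofs\in[D_H]$. The second projection has image $Y$. It sends $P_0$ to the vertex $O$ and maps $X^*$ isomorphically onto $Y\setminus\{O\}$. Hence $\hat\omega\in[D_\infty]$ is semipositive on $X$, and is positive on $X^*$ and along the fibres of $\pi$. The class $a[D_H]+b[D_\infty]$ is K\"ahler exactly when $a,b>0$, these numbers being the areas of a line in $P_0$ and of a line in a fibre.

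In the coordinates $(z,\xi)$ given by $s=1$ and $v=(1,z)$, put
$$\rho=\log\big((1+|z|^2)|\xi|^2\big),\qquad \hat u=\log(1+e^\rho),$$
so that $\hat\omega=dd^c\hat u$. The function $\rho$ is globally defined, with value $-\infty$ on $P_0$ and $+\infty$ on $D_\infty$. Its level sets are the orbits of $G=U(n+1)\times U(m+1)$. We fix the volume form $\Omega=\ofs^n\wedge\hat\omega^{m+1}$. Its density in these coordinates is a constant multiple of $(1+|z|^2)^{m-n}(1+e^\rho)^{-m-2}$, so $[K_X]$ is represented by
\begin{equation}\label{chi}
\chi=dd^c\log\Omega=(m-n)\ofs-(m+2)\hat\omega .
\end{equation}

\subsection{Calabi symmetry}

A K\"ahler metric on $X$ is \emph{Calabi symmetric} if it equals $a\ofs+b\hat\omega+dd^c\varphi$ for a smooth $G$-invariant function $\varphi$. Away from $P_0\cup D_\infty$ it is then $a\ofs+dd^cu(\rho)$, where $u=b\hat u+\varphi$.

Dilation of $\xi$ identifies $X\setminus(P_0\cup D_\infty)$ with $\mathbb{R}\times S$, where $S=\{\rho=0\}$ is compact and connected. We call the closure of a curve $\mathbb{R}\times\{x\}$ a \emph{ray}. Each ray runs from $P_0$ to $D_\infty$ in one fibre of $\pi$, and the rays cover $X$.

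We have $dd^c\rho=\ofs+\sigma$, where $\sigma$ is the pullback of the Fubini-Study form under $(z,\xi)\mapsto[\xi]\in\PP^m$. With $\eta=\operatorname{Im}\partial\rho$, it follows that
\begin{equation}\label{metric}
g=(a+u')\,g_{FS}+u'\,g_\sigma+u''\Big(\frac14d\rho^2+\eta^2\Big),
\end{equation}
\begin{equation}\label{volform}
\frac{\omega^N}{\Omega}=\binom{N}{n}\frac{(a+u')^n(u')^mu''}{(\hat u')^m\hat u''}.
\end{equation}
The tensors $g_{FS}$, $g_\sigma$ and $\eta^2$ are pulled back from $S$, and their sum is a fixed Riemannian metric $g_S$ on $S$.

Positivity of $g$ gives $u''>0$. The vector field $\partial/\partial\rho$ extends smoothly to $X$ and vanishes on $P_0\cup D_\infty$, so $\varphi'\to0$ as $\rho\to\pm\infty$. Thus $u'$ increases from $0$ to $b$. Since $u$ is smooth near $P_0$ and constant on it, we also have
\begin{equation}\label{base}
g\geq a\,\pi^*g_{FS},\qquad g|_{P_0}=a\,g_{FS}.
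\end{equation}

\subsection{The flow and its volume form}

Let $\Box=\partial_t-\tr_\omega dd^c$. We quote three general facts about the K\"ahler-Ricci flow.
\begin{enumerate}
\item[(A)] \emph{Existence} \cite{TZ}. On a compact manifold, (\ref{krf}) has a unique smooth solution for precisely as long as $[\omega_0]+t[K_X]$ is a K\"ahler class.
\item[(B)] \emph{The parabolic Chern-Lu inequality} \cite{ST1}. Let $f$ be a holomorphic map to a compact K\"ahler manifold $(Z,\omega_Z)$, and let $w=\tr_\omega f^*\omega_Z$. Then $\Box\log w\leq Aw$ wherever $w>0$, with $A>0$ depending only on $(Z,\omega_Z)$.
\item[(C)] \emph{Local regularity} \cite{ShW}, \cite[Theorem 3.11]{To}. Suppose that a solution on $W\times[0,\tau)$, with $W$ open and $\tau<\infty$, lies between $C_0^{-1}$ and $C_0$ times a fixed K\"ahler metric. For $W'\Subset W$ and $t_1>0$, each of its derivatives is bounded on $W'\times[t_1,\tau)$ in terms of $C_0$, $t_1$, $\tau$, the two sets and the fixed metric. One may take $t_1=0$ if the bounds are also allowed to depend on $C^\infty$ bounds for the initial metric.
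\end{enumerate}

Let $\omega_0=a_0\ofs+b_0\hat\omega+dd^c\varphi_0$ be Calabi symmetric. By (\ref{chi}), the class of $\omega(t)$ contains
$$\theta_t=a(t)\ofs+b(t)\hat\omega,\qquad a(t)=a_0-(n-m)t,\quad b(t)=b_0-(m+2)t .$$
By (A), $T$ is the first time at which $a$ or $b$ vanishes. This gives the values of $T$ in Theorem \ref{main1}. In case (1) we have $a(T)=0<b(T)$, and in the other cases $b(T)=0$.

Set $\varphi=\varphi_0+\int_0^t\log(\omega^N/\Omega)$, so that
\begin{equation}\label{ma}
\omega=\theta_t+dd^c\varphi,\qquad \dot\varphi=\log\frac{(\theta_t+dd^c\varphi)^N}{\Omega}.
\end{equation}
By uniqueness $\omega(t)$ is $G$-invariant. Hence so is $\varphi$, and $\omega(t)$ is Calabi symmetric. We have $\Box\dot\varphi=\tr_\omega\chi$ and $\Box\varphi=\dot\varphi-N+\tr_\omega\theta_t$. For each fixed $s$ these combine to give
\begin{equation}\label{U}
\Box U_s=\tr_\omega\theta_s,\qquad\text{where } U_s=(s-t)\dot\varphi+\varphi+Nt .
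\end{equation}

\begin{lemma}\label{vol}
Let $e^M=\sup_X(\omega_0+mT\ofs)^N/\Omega$. Then on $X\times[0,T)$,
$$\varphi\leq\varphi_0+Mt,\qquad \omega^N\leq e^{M+N}\Omega .$$
\end{lemma}

\begin{proof}
At a spatial maximum of $\varphi-\varphi_0$ we have $\omega\leq\omega_0+t\chi\leq\omega_0+mT\ofs$, so $\dot\varphi\leq M$. This proves the first bound. The function $U_0-\varphi_0$ vanishes at $t=0$ and satisfies $\Box(U_0-\varphi_0)=\tr_\omega\omega_0>0$, so it is nonnegative. Therefore $t\dot\varphi\leq\varphi-\varphi_0+Nt\leq(M+N)t$.
\end{proof}

\section{A length-area estimate}

The flow plays no role in this section. Fix $\Lambda>0$. We call a K\"ahler metric on $X^*$ \emph{admissible} if it is a Calabi symmetric metric on $X$ with $\omega^N\leq\Lambda\Omega$, or a $C^\infty_{loc}(X^*)$ limit of such metrics. In such a limit the coefficients in (\ref{metric}) converge. So does $b$, which is the area of a line in a fibre that misses $P_0$. Thus every admissible metric has the form (\ref{metric}), with $a\geq0$. In this section the constants $C$ depend only on $m$, $n$ and $\Lambda$.

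\begin{lemma}\label{area}
For an admissible metric and $k\in\mathbb{Z}$, let $\mu_k=u'(k+1)-u'(k)$. Then
$$\mu_k\leq\min\big(b,\,Ce^{-|k|/N}\big),\qquad u'\leq Ce^{\rho/N},\qquad b-u'\leq Ce^{-\rho/N}.$$
\end{lemma}

\begin{proof}
These bounds pass to limits, so we may assume that the metric is smooth on $X$. Since $\hat u'\leq1$ and $\hat u''\leq e^{-|\rho|}$, formula (\ref{volform}) gives $(u')^{N-1}u''\leq\Lambda e^{-|\rho|}$. Hence
$$\mu_k^N\leq u'(k+1)^N-u'(k)^N=N\int_k^{k+1}(u')^{N-1}u''\,d\rho\leq N\Lambda e^{1-|k|}.$$
As $u'$ increases from $0$ to $b$, we have $\mu_k\leq b$, and the last two bounds follow by summing over $k$.
\end{proof}

For integers $k\geq0$, let $V_k=\{-\infty<\rho\leq-k\}\subset X^*$.

\begin{proposition}\label{length}
An admissible metric $g$ has the following properties.
\begin{enumerate}
\item Every ray has length at most $L(b)$, where the function $L$ depends only on $m,n,\Lambda$, and $L(b)\to0$ as $b\to0$.
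\item Any two points of $V_k$ are joined in $V_k$ by a path of length at most $C(\sqrt a+e^{-k/(2N)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality, the part of a ray on which $j\leq\rho\leq j+1$ has length
\begin{equation}\label{cs}
\frac12\int_j^{j+1}\sqrt{u''}\,d\rho\leq\frac12\sqrt{\mu_j}\leq\min\big(\sqrt b,\,Ce^{-|j|/(2N)}\big).
\end{equation}
Let $L(b)$ be the sum of the right side over $j\in\mathbb{Z}$. It tends to $0$ with $b$ by dominated convergence, which proves (1).

For (2), the mean value theorem provides $r\in(-k-1,-k)$ with $u''(r)=\mu_{-k-1}$. By Lemma \ref{area}, both $u'(r)$ and $u''(r)$ are at most $Ce^{-k/N}$. So (\ref{metric}) gives
$$g|_{\{\rho=r\}}\leq(a+Ce^{-k/N})\,g_S .$$
Move the two points along their rays to this level set, and connect them inside it. By (\ref{cs}) the radial pieces have length at most $Ce^{-k/(2N)}$. The connecting piece can be chosen of length at most $(a+Ce^{-k/N})^{1/2}\operatorname{diam}(S,g_S)$.
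\end{proof}

\section{The small contraction}

Write $\overline X(g)$ for the completion of $(X^*,g)$. If $g$ is a smooth metric on $X$, then $\overline X(g)=(X,g)$, because $P_0$ has real codimension greater than one.

\begin{proposition}\label{gh}
Let $g$ be admissible with $a=0$.
\begin{enumerate}
\item $\overline X(g)$ is compact, consists of $X^*$ and one further point, and is homeomorphic to $Y$.
\item If $g_j$ are admissible, $a_j\to0$, and $g_j\to g$ locally uniformly on $X^*$, then $\overline X(g_j)\to\overline X(g)$ in the Gromov-Hausdorff topology.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{length}, the diameter of $V_k$ tends to $0$. So all sequences in $X^*$ along which $\rho\to-\infty$ converge to one and the same point $o\in\overline X(g)\setminus X^*$. Every other sequence in $X^*$ has a subsequence in one of the compact sets $\{\rho\geq-k\}$. Hence $\overline X(g)=X^*\cup\{o\}$ is compact, and is the one-point compactification of $X^*$. The same is true of $Y$, which proves (1).

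Let $d$ and $d_j$ be the distance functions of $g$ and $g_j$ on $X^*$, and let $\epsilon>0$. By Proposition \ref{length} we can fix $k$ so that $V_k$ has diameter at most $\epsilon$ for $d$, and for $d_j$ when $j$ is large. For large $j$, the lengths of a curve in $\{\rho\geq-k\}$ with respect to $g$ and $g_j$ differ by a factor of at most $1+\epsilon$. If a path in $X^*$ meets $V_k$, delete the part between its first and last points in $V_k$. The remaining arcs lie in $\{\rho\geq-k\}$, and the gap is at most $\epsilon$ in either distance. Therefore
$$d_j\leq(1+\epsilon)d+\epsilon,\qquad d\leq(1+\epsilon)d_j+\epsilon .$$
Since $d$ is bounded, $d_j\to d$ uniformly on $X^*\times X^*$. As $X^*$ is dense in each completion, (2) follows.
\end{proof}

We return to the flow and assume that $a(T)=0<b(T)$.

\begin{lemma}\label{schwarz}
There exists $c>0$ such that $\omega\geq c\,\hat\omega$ on $X\times[0,T)$.
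\end{lemma}

\begin{proof}
Here $\theta_T=b(T)\hat\omega$, so (B) and (\ref{U}) give
$$\Box\Big(\log\tr_\omega\hat\omega-\frac{A}{b(T)}U_T\Big)\leq0 .$$
The function in parentheses is therefore bounded above. So is $U_T$, by Lemma \ref{vol}. Hence $\tr_\omega\hat\omega$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, case (1)]
By Lemmas \ref{vol} and \ref{schwarz}, on each compact subset of $X^*$ the eigenvalues of $\omega(t)$ with respect to $\hat\omega$ have a positive lower bound and a bounded product. So they are bounded above as well. By (C), $\partial_t\omega=-\Ric(\omega)$ is bounded in $C^l_{loc}(X^*)$ for every $l$. Thus $g(t)$ converges smoothly on $X^*$ to a K\"ahler metric $g_T\geq c\,\hat g$.

By Lemma \ref{vol}, the metrics $g(t)$ and $g_T$ are admissible with $\Lambda=e^{M+N}$. Since $a(t)\to0$, Proposition \ref{gh} gives the remaining assertions.
\end{proof}

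\section{Collapsing and extinction}

\begin{proof}[Proof of Theorem \ref{main1}, cases (2), (3) and (4)]
By Lemma \ref{vol}, the metrics $g(t)$ are admissible with a fixed $\Lambda$. Two points $p,q\in X$ can be joined by following rays to $P_0$ and a shortest path in $P_0$. So (\ref{base}) and Proposition \ref{length} give
$$\sqrt{a(t)}\,d_{FS}(\pi(p),\pi(q))\leq d_{g(t)}(p,q)\leq\sqrt{a(t)}\,d_{FS}(\pi(p),\pi(q))+2L(b(t)).$$
As $t\to T$ we have $L(b(t))\to0$, and $a(t)$ tends to $a(T)=a_0-\frac{n-m}{m+2}b_0$. Since $\pi$ is onto, $(X,g(t))$ converges in the Gromov-Hausdorff topology to $(\PP^n,a(T)\ofs)$ if $a(T)>0$, and to a point if $a(T)=0$. The first alternative is cases (3) and (4), and the second is case (2).
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{The flow out of the cone}

Now let $m\geq n$, $a_0=0$ and $b_0=1$, so that $T=1/(m+2)$ and $\theta_t=(m-n)t\,\ofs+(1-(m+2)t)\hat\omega$. The existence and uniqueness in Theorem \ref{main2} belong to the general theory of \cite{ST2}. We include a proof, using the approximation method of that paper and a barrier as in Tsuji \cite{Ts}.

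\subsection{Uniqueness}

Let $\omega_*=\ofs+\hat\omega$, a K\"ahler metric on $X$. The function $\psi=\rho-\hat u=\log\hat u'$ is smooth and nonpositive on $X^*$, tends to $-\infty$ at $P_0$, and satisfies $dd^c\psi\geq\ofs-\hat\omega$. Fix $\tau\in(0,T)$ and put $\epsilon=b(\tau)/2$. Then
\begin{equation}\label{barrier}
\theta_t+\epsilon\,dd^c\psi\geq\epsilon\,\omega_*\qquad\text{on } X^*\times[0,\tau].
\end{equation}
Hence, for a large constant $B$, the function $\underline\varphi=\epsilon\psi-Bt$ is a strict subsolution of (\ref{ma}).

\begin{lemma}\label{unique}
There is at most one flow as in Theorem \ref{main2}.
\end{lemma}

\begin{proof}
Given two such flows $\omega_1,\omega_2$, the functions $\varphi_i=\int_0^t\log(\omega_i^N/\Omega)$ solve (\ref{ma}) on $X^*$ with initial value $0$. At each time, $\varphi_i$ differs from the given bounded potential by a pluriharmonic function on $X^*$. Such a function is constant. Indeed, it is constant on $D_\infty$, and each point of $X^*$ lies on a line in a fibre which misses $P_0$ and meets $D_\infty$. Evaluating at one point, we see that $\varphi_i$ is bounded on $X^*\times[0,\tau]$.

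For $0<\lambda<1$, concavity of $\log\det$ makes $(1-\lambda)\varphi_1+\lambda\underline\varphi$ a strict subsolution. It is nonpositive at $t=0$ and tends to $-\infty$ at $P_0$ uniformly in $t$. By the maximum principle it is at most $\varphi_2$. Letting $\lambda\to0$ gives $\varphi_1\leq\varphi_2$, and the reverse inequality follows by symmetry.
\end{proof}

\subsection{Existence and convergence}

For $0<\delta<1$, let $\omega_\delta(t)$, $0\le t<T$, be the flow on $X$ starting from $\hat\omega+\delta\ofs$. Its potential $\varphi_\delta$ solves (\ref{ma}) with $\theta_t+\delta\ofs$ in place of $\theta_t$ and with initial value $0$. All constants below are independent of $\delta$.

By Lemma \ref{vol}, $\varphi_\delta\leq C$ and the metrics $\omega_\delta(t)$ are admissible with a fixed $\Lambda$. By Lemma \ref{area}, $|\varphi_\delta'|=|u_\delta'-b\hat u'|\leq Ce^{-|\rho|/N}$, and so
\begin{equation}\label{osc}
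\operatorname{osc}_X\varphi_\delta(t)\leq C\qquad\text{for } 0\leq t<T .
\end{equation}
The maximum principle gives $\varphi_\delta\geq\underline\varphi$ on $X^*\times[0,\tau]$. With (\ref{osc}), this bounds $|\varphi_\delta|$ on $X\times[0,\tau]$.

\begin{lemma}\label{trace}
The function $w=\tr_{\omega_\delta}\omega_*$ is bounded independently of $\delta$ on compact subsets of $X^*\times[0,T)$. If $m>n$, the same holds on compact subsets of $X\times(0,T)$.
\end{lemma}

\begin{proof}
We work on $[0,\tau]$, and take $A$ from (B) for the identity map to $(X,\omega_*)$. The arithmetic-geometric mean inequality gives $\dot\varphi_\delta\geq-N\log w-C$. Hence by (\ref{barrier}),
$$\Box(\varphi_\delta-\epsilon\psi)\geq\epsilon w-N\log w-C .$$
So $Q=\log w-\frac{A+1}{\epsilon}(\varphi_\delta-\epsilon\psi)$ satisfies
\begin{equation}\label{Q}
\Box Q\leq-w+C(1+|\log w|).
\end{equation}
At $t=0$ we have $w\leq2Ne^{-\psi}$, because $\hat\omega\geq e^\psi\ofs$; thus $Q\leq\log(2N)$ there. Also $Q\to-\infty$ at $P_0$. At a maximum of $Q$ with $t>0$, (\ref{Q}) gives $w\leq C$, and hence $Q\leq C$. Therefore $w\leq Ce^{-(A+1)\psi}$ on $X^*\times[0,\tau]$.

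If $m>n$ and $0<t_1<\tau$, then $\theta_t\geq\epsilon_1\omega_*$ on $X\times[t_1,\tau]$ for some $\epsilon_1>0$. Since $t-t_1\leq 1$, the same computation gives (\ref{Q}) for $Q=(t-t_1)\log w-\frac{A+1}{\epsilon_1}\varphi_\delta$. This function is bounded at $t=t_1$, and we conclude as before that $(t-t_1)\log w\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{trace} and the volume bound make $\omega_\delta$ uniformly equivalent to $\omega_*$ on the compact sets in that lemma. By (C), along a sequence $\delta\to0$ the flows converge smoothly on $X^*\times[0,T)$ to a flow $\omega(t)$ with $\omega(0)=\hat\omega$. If $m>n$, they also converge smoothly on $X\times(0,T)$, and the limit lies in $[\theta_t]=[\hat\omega]+t[K_X]$. By (\ref{osc}), the potentials of $\omega(t)$, normalized to vanish at a fixed point of $X^*$, are uniformly bounded on $[0,T)$. Uniqueness is Lemma \ref{unique}.

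Every $g(t)$, including $g(0)=\hat g$, is admissible with $a=(m-n)t$. Proposition \ref{gh} gives the Gromov-Hausdorff convergence as $t\to0$. For $m=n$, it also shows that $\overline X(g(t))=X^*\cup\{o\}$ is homeomorphic to $Y$. In that case the rays join every point to $o$, so the diameter is at most $2L(b(t))$. This tends to $0$ as $t\to T$.
\end{proof}

\begin{thebibliography}{GGZ}

\bibitem[C]{C} Calabi, E. {\em Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

\bibitem[GGZ]{GGZ} Guedj, V., Guenancia, H. and Zeriahi, A. {\em Diameter of K\"ahler currents}, J. Reine Angew. Math. (2025).

\bibitem[GS]{GS} Guo, B. and Song, J. {\em On Feldman-Ilmanen-Knopf conjecture for the blow-up behavior of the K\"ahler Ricci flow}, arXiv:1505.04869.

\bibitem[JS]{JS} Jian, W. and Song, J. {\em Type I estimates for the K\"ahler-Ricci flow II}, arXiv:2610.22941.

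\bibitem[JST]{JST} Jian, W., Song, J. and Tian, G. {\em Finite time singularities of the K\"ahler-Ricci flow}, arXiv:2310.07945.

\bibitem[L]{L} Li, Yang. {\em On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021), 451--483.

\bibitem[LZ]{LZ} Li, Yu and Zhang, J. {\em Gromov-Hausdorff limits of noncollapsed K\"ahler-Ricci flows and the geometry of Ricci shrinkers}, arXiv:2607.25644.

\bibitem[SeT]{SeT} Sesum, N. and Tian, G. {\em Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem[ShW]{ShW} Sherman, M. and Weinkove, B. {\em Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501.

\bibitem[So]{So} Song, J. {\em Ricci flow and birational surgery}, arXiv:1304.2607.

\bibitem[ST1]{ST1} Song, J. and Tian, G. {\em The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007), 609--653.

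\bibitem[ST2]{ST2} Song, J. and Tian, G. {\em The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem[SW]{SW} Song, J. and Weinkove, B. {\em The K\"ahler-Ricci flow on Hirzebruch surfaces}, J. Reine Angew. Math. 659 (2011), 141--168.

\bibitem[SY]{SY} Song, J. and Yuan, Y. {\em Metric flips with Calabi ansatz}, Geom. Funct. Anal. 22 (2012), 240--265; arXiv:1011.1608.

\bibitem[TZ]{TZ} Tian, G. and Zhang, Zhou. {\em On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

\bibitem[To]{To} Tosatti, V. {\em KAWA lecture notes on the K\"ahler-Ricci flow}, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018), 285--376; arXiv:1508.04823.

\bibitem[Ts]{Ts} Tsuji, H. {\em Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

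\bibitem[X]{X} Xiao, Y. {\em Finite-time singularities of the K\"ahler-Ricci flow on a $\CC P^m$-bundle over a product of K\"ahler-Einstein manifolds}, arXiv:2609.07124.

\bibitem[ZZ]{ZZ} Zhang, L. and Zhang, Zhenlei. {\em Finite time noncollapsing K\"ahler-Ricci flow: Gaussian type heat kernel, Gromov-Hausdorff limits}, arXiv:2610.21824.

\bibitem[Z]{Z} Zhang, Zhou. {\em Scalar curvature behavior for finite-time singularity of K\"ahler-Ricci flow}, Michigan Math. J. 59 (2010), 419--433.

\end{thebibliography}

\end{document}
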